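# Superblocks and the Boundary Energy of Periodic Quantum Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state energy per site of a block of $n$ spins differs from that of the infinite chain by a boundary term of order $1/n$. Using superblocks, we prove that periodic blocks of suitable length remove this term for every translation invariant quantum spin chain. No gap, symmetry or integrability is assumed. The ring lengths whose total excess energy is below any given $\delta$ occur with bounded gaps, so the best ring of $n/2$ to $n$ sites has error $o(1/n)$. A ring with excess below $\delta$ always exists at a length below $\exp(C\delta^{-3})$. We also construct chains of fixed local dimension that need length $\exp(c\delta^{-1/6})$. Hence no power better than $1/n$ holds uniformly over all chains. A corresponding result is obtained for correlation functions.

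PACS numbers: 05.50.+q, 75.10.Jm

Keywords: Quantum spin chains, Superblocks, Boundary conditions, Finite size corrections.

## 1 Introduction

Real space renormalization, as introduced by Wilson [1], tries to learn the ground state of a long chain from that of a short block. Its weak point is the boundary of the block [2]. White's density matrix method [3] deals with this by placing the block inside a superblock. Langari and Karimipour [4] used a small superblock to choose the two states kept for each block of the spin $\frac12$ **xxz** chain, and found better energies than the standard scheme gives. Their evidence is numerical, concerns one solvable model, and comes with no error bound. Here we ask how much of the boundary error can be removed for an arbitrary chain.

We begin with the standard estimates. Each site carries the space $\mathbb C^q$, $q\ge2$, and neighbouring sites interact through a Hermitian operator $h$ with $\|h\|\le1$. Finite range interactions reduce to this form by grouping sites. Let $E_N^{o}$ and $E_N$ be the ground state energies of the open chain and of the ring with $N$ sites ($N\ge3$ for rings). Put

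$$e=\lim_{N\to\infty}E_N/N,\qquad b_N=E_N-Ne .$$

Repeating the ground state of a block bounds $e$ from above, and Anderson's argument [5] bounds it from below. Both $E^o_N/N$ and $E_N/N$ therefore equal $e+O(1/N)$; see also [6]. For a prescribed $N$ this cannot be improved, as an antiferromagnetic Ising ring of odd length shows.

The faster rates known to us need further hypotheses. Conformal invariance predicts an error of order $N^{-2}$ for critical rings [7]. Almost exponential convergence is proved for rings in the trivial gapped phase [8]. Relaxations based on block density matrices give accurate lower bounds [9], and are proved to converge exponentially for weakly coupled chains [10].

The difficulty in general is that a ring may be frustrated. For a classical nearest neighbour chain this is easily avoided. A spin value must recur in a minimizing configuration, and the piece between two occurrences closes into a ring with $b_N=0$. Quantitative versions for classical interactions of infinite range are given in [11]. In a quantum chain the piece to be closed is entangled with the rest, and this argument fails.

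Our main result supplies the quantum statement. Constants denoted by $C$ depend only on $q$.

**Theorem 1.** *For every chain and every $0<\delta\le1$:*

*(a) $b_N\ge-C/\sqrt N$ for all $N$.*

*(b) The lengths $N$ with $|b_N|\le\delta$ form an infinite set with bounded gaps. Consequently*

$$\min_{n/2\le N\le n}\frac{E_N}{N}=e+o(1/n). \tag{1}$$

*(c) Every integer $a\ge1$ has a multiple $N\le a\exp(C\delta^{-3})$ with $|b_N|\le\delta$.*

The bound on the gaps in (b) may depend on $h$ and $\delta$, whereas (c) is uniform in $h$. The exponential in (c) is necessary.

**Theorem 2.** *There are absolute constants $q_0$ and $c>0$ with the following property. For every large $n$ there is a chain with $q=q_0$ and $\|h\|\le1$ for which*

$$b_N\ge c\,(\log n)^{-6}\qquad\text{for all }3\le N\le n .$$

Several ingredients are borrowed. The transfer operator is Suzuki's [12], in the continuous time form used recently in [13]. Lemma 1 is a version, for that operator, of the low rank approximations of Arad et al. and Kuwahara et al. [14]. The environment states in step 4 are chosen by White's rule [3]. Step 6 combines the approximating Hamiltonian method with a sum rule bound on fluctuations [15]. The example uses a clock Hamiltonian and the selection of a length by competing energies, as in [16]. The new steps are a determinant argument that joins superblocks in a prescribed order, and its use to cut rings out of a ground state.

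## 2 A superblock construction for general chains

Replace $h$ by $h-e$. Then $e=0$, $\|h\|\le2$ and $b_N=E_N$. The two standard bounds become

$$-2\le E_N^o\le0, \tag{2}$$

and so $|b_N|\le4$. Expanding the first site in matrix units gives

$$h=\sum_{\alpha=1}^{q^2}A_\alpha\otimes B_\alpha,\qquad \|A_\alpha\|,\|B_\alpha\|\le2 .$$

Put $g=4q^2$. Fix $0<\delta\le1$ and an integer $\ell\ge(240g/\delta)^2$, and define

$$\beta=\ell^{3/2},\quad m_0=\lceil\sqrt\ell\,\rceil,\quad W=e^{3g\beta},\quad \rho=e^{-60g\ell},\quad K=\lfloor 2W^2/\rho\rfloor . \tag{3}$$

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, and $s_j$ for singular values. The facts used below about exterior powers, traces and Fredholm determinants are in chapters 1–3 of [17]. The proof of Theorem 1 has six steps.

**step-1)** We first introduce the transfer operator. A *unit* is a system of finite dimension $d$ with a Hamiltonian $H_0$ of ground state energy $E_0$. It has left operators $B_\alpha$ and right operators $A_\alpha$, $\alpha\le q^2$, all of norm at most 2. Adjacent units are coupled by $\sum_\alpha A_\alpha\otimes B_\alpha$, which is always assumed Hermitian. An ordinary site is a unit with $H_0=0$.

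A *history* $\xi$ is a finite list of events $(t_j,\alpha_j)$ with $0<t_1<t_2<\dots<1$, and $|\xi|$ is its length. Histories carry Lebesgue measure in the times and counting measure in the labels. The empty history has mass one. For $\mathrm{Re}\,z\ge0$, the transfer operator of a unit acts on square integrable functions of a history, with kernel

$$T(z;\xi,\eta)=(i\sqrt z)^{|\xi|+|\eta|}\;\mathrm{Tr}\big[e^{-z(1-t_p)H_0}C_p\cdots C_2\,e^{-z(t_2-t_1)H_0}C_1\,e^{-zt_1H_0}\big].$$

Here the events of $\xi$ and $\eta$ are merged in time order. An event of $\xi$ inserts $C_j=B_\alpha$, and an event of $\eta$ inserts $C_j=A_\alpha$.

The squared modulus of the kernel is at most $d^2e^{-2E_0\mathrm{Re}\,z}(4|z|)^{|\xi|+|\eta|}$, and $\int(4|z|)^{|\xi|}d\xi=e^{g|z|}$. Hence

$$\|T(z)\|_2\le d\,e^{g|z|-E_0\mathrm{Re}\,z}. \tag{4}$$

By dominated convergence, $T(z)$ is continuous in this norm, and analytic for $\mathrm{Re}\,z>0$.

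An event shared by two adjacent units has weight $(i\sqrt z)^2=-z$. The Dyson expansion in the couplings therefore gives two rules:

- The product of the transfer operators of consecutive units is the transfer operator of the open chain they form, regarded as one unit.
- The trace of this product, for at least two units, is $\mathrm{Tr}\,e^{-zH}$ for the corresponding ring.

**step-2)** Let $T$ belong to an ordinary site, and put $F(z)=T(z)^\ell$. The operator $F=F(\beta)$ is very close to one of rank $e^{O(\ell)}$, although $\beta$ is much larger than $\ell$.

**Lemma 1.** *There is an orthogonal projector $P$ of rank at most $k=\lceil e^{48g\ell}\rceil$ with $\|(1-P)F\|\le q^\ell e^{-45g\beta}$.*

*Proof.* The function

$$u(z)=\frac1k\log\|\Lambda^kF(z)\|-\ell\log q$$

is subharmonic, since $\Lambda^kF(z)$ is analytic. By (2) and (4), applied to the chain of $\ell$ sites, $u(z)\le(g+2)|z|$. Thus $u\le3g\beta$ on the half disc $|z|\le2\beta$, $\mathrm{Re}\,z\ge0$.

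Also $\|\Lambda^kT\|=s_1\cdots s_k\le(\|T\|_2/\sqrt k)^k$. Applying this to each of the $\ell$ factors gives $u(z)\le\ell(g|z|-24g\ell)$. So $u\le-12g\ell^2$ on the boundary segment $z=it$, $|t|\le12\ell$.

Let $\vartheta(z)$ be the harmonic measure of this segment in the right half plane. Its harmonic measure in the half disc is $\vartheta(z)-\vartheta(4\beta^2/\bar z)$. With $y=12/\sqrt\ell\le1$, the value at $z=\beta$ is

$$\frac2\pi\Big(\arctan y-\arctan\frac y4\Big)\ge\frac y3=\frac4{\sqrt\ell}.$$

The maximum principle gives $u(\beta)\le3g\beta-48g\beta$. Hence $s_k(F)\le q^\ell e^{-45g\beta}$. Let $P$ project on the first $k$ left singular vectors of $F$. ∎

**step-3)** A *block* consists of $2\ell$ ordinary sites, numbered $-\ell+1,\dots,\ell$. A *superblock* is a ring made of a block and one further unit, the *environment*, placed between site $\ell$ and site $-\ell+1$. The environment has dimension at most $q^{2\ell}$ and is otherwise arbitrary.

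We *join* $m$ superblocks by adding to the sum of their Hamiltonians the operator

$$V=\sum_{j=1}^{m-1}h(0_{j+1},1_j)-\sum_{j=1}^mh(0_j,1_j), \tag{5}$$

where $0_j$ and $1_j$ are the central sites of the $j$-th block. This opens each ring at its centre and connects the pieces into one open chain.

**Lemma 2.** *Let $K$ superblocks have ground state energies $\mathcal E_1,\dots,\mathcal E_K$. There are indices $i_1<\dots<i_m$, with $1\le m\le m_0$, for which the joined system has ground state energy less than*

$$\mathcal E_{i_1}+\dots+\mathcal E_{i_m}+m\delta-20 .$$

*Proof.* Shift the environment Hamiltonians so that every $\mathcal E_i=0$, and suppose the claim is false. Let $T_i$ be the transfer operator of the $i$-th environment at $z=\beta$, and put $M_i=FT_iF$. This operator is of trace class, and step 1 gives

$$\mathrm{Tr}\,M_i\ge1. \tag{6}$$

Each coupling to the environment has norm at most $g$. By (2), the environment Hamiltonian is therefore bounded below by $-2g$. Equation (4) now gives $\|T_iF\|_1\le q^{3\ell}e^{5g\beta}$. With Lemma 1,

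$$\|(1-P)M_i\|_1\le q^{4\ell}e^{-40g\beta}\le e^{-39g\beta}. \tag{7}$$

The joined chain has transfer operator $M_{i_m}\cdots M_{i_1}$. Since $\beta\delta\ge240g\ell$, our supposition and (4) give, for $m\le m_0$,

$$\|M_{i_m}\cdots M_{i_1}\|_2\le q^{4\ell m}e^{(g+20)\beta-m\beta\delta}\le W\rho^{2m}.$$

In particular $\|M_i\|_2\le W$. Since $W\rho^{m_0}\le1$, we may split a longer product into groups of $m_0$ factors and a remainder, and obtain

$$\|M_{i_m}\cdots M_{i_1}\|\le W\rho^m\qquad\text{for all }m\text{ and all }i_1<\dots<i_m. \tag{8}$$

Put $\varepsilon=1/(2W^2)$, so that $1/(2\rho)\le K\varepsilon\le1/\rho$. Define

$$G_0=1,\qquad G_j=(1+\varepsilon M_j)\cdots(1+\varepsilon M_1).$$

Expanding the product and using (8) gives $\|G_j\|\le W(1+\varepsilon\rho)^K\le3W$. We estimate $\det G_K$ in two ways.

For $|w|\le\frac12$ we have $\log|1+w|\ge\mathrm{Re}\,w-|w|^2$. The eigenvalues of $M_i$ sum to its trace, and their squared moduli sum to at most $\|M_i\|_2^2$. So (6) yields

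$$\log|\det G_K|\ge K(\varepsilon-\varepsilon^2W^2)=\frac{K\varepsilon}2\ge\frac14e^{60g\ell}. \tag{9}$$

On the other hand, $G=G_K-1=\varepsilon\sum_jM_jG_{j-1}$. By (7),

$$\|(1-P)G\|_1\le3We^{-39g\beta}/\rho\le1 .$$

As $PG$ has rank at most $k$, we have $s_{k+j}(G)\le s_j((1-P)G)$. Therefore

$$\log|\det G_K|\le\sum_j\log(1+s_j(G))\le k\log(2+3W)+1\le8g\beta\,e^{48g\ell}+1 .$$

This contradicts (9). ∎

Part (a) follows at once. Regard a ring of $N$ sites as a superblock with $\ell=\lfloor(N-1)/2\rfloor$, the remaining one or two sites being the environment. Apply Lemma 2 to $K$ copies of it. The joined system is an ordinary open chain, so (2) gives $-2<m(b_N+\delta)-20$. Hence

$$b_N>-\delta\qquad\text{whenever }\lfloor(N-1)/2\rfloor\ge(240g/\delta)^2. \tag{10}$$

Together with $|b_N|\le4$ for small $N$, this proves (a). From now on we take $\ell=\lceil(240g/\delta)^2\rceil$.

**step-4)** We next build a superblock from a state. The *extended block* is the block together with its two neighbouring sites. Its dimension is $D=q^{2\ell+2}$. For an operator $X$ on $m$ blocks whose extended blocks are disjoint, define

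$$Q(X)=\mathrm{Re}\big(X^\dagger[H,X]\big)+X^\dagger VX,\qquad Y(X)=Q(X)-(m\delta-13)X^\dagger X .$$

Here Re denotes the Hermitian part, and $H$ is the sum of the bonds touching the blocks. Adding other bonds to $H$ does not change the commutator. Both $Q(X)$ and $Y(X)$ act on the $m$ extended blocks.

**Lemma 3.** *Let $\sigma_1,\dots,\sigma_K$ be states of the extended block. There are indices $i_1<\dots<i_m$ with $1\le m\le m_0$, and an operator $X$ with $\|X\|^2\le D^{3m}$, such that*

$$(\sigma_{i_1}\otimes\dots\otimes\sigma_{i_m})\big(Y(X)\big)<-6. \tag{11}$$

*Proof.* Consider one state $\sigma$, and put $d=q^{2\ell}$. Let $p_\mu$ and $|\mu\rangle$ be the eigenvalues and eigenvectors of its density matrix on the block. Keep those with $p_\mu\ge d^{-3}$, and let $\Pi$ project on them. Then $\sigma(1-\Pi)\le d^{-2}$.

The block operators satisfying $X=X\Pi$ form a Hilbert space with inner product $\sigma(X^\dagger X')$. If $|s\rangle$ runs over an orthonormal basis of the block, the operators $X_{s\mu}=|s\rangle\langle\mu|/\sqrt{p_\mu}$ form an orthonormal basis of this space. It is thus the tensor product of the block with an environment labelled by $\mu$.

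For $O$ on the block and $O'$ on the neighbouring sites,

$$\sigma(X_{s\mu}^\dagger\,OO'X_{s'\mu'})=\langle s|O|s'\rangle\,\tilde O'_{\mu\mu'},\qquad \tilde O'_{\mu\mu'}=\frac{\sigma(|\mu\rangle\langle\mu'|\,O')}{\sqrt{p_\mu p_{\mu'}}}.$$

The Schwarz inequality gives $\|\tilde O'\|\le\|O'\|$. Moreover, $\sigma(X_{s\mu}^\dagger X_{s'\mu'}H)$ is $\delta_{ss'}$ times a matrix in $\mu,\mu'$ alone. It follows that

$$X\mapsto\mathrm{Re}\,\sigma(X^\dagger[H,X])=\sigma(X^\dagger HX)-\mathrm{Re}\,\sigma(X^\dagger XH)$$

is the quadratic form of a superblock Hamiltonian. The last term supplies the Hamiltonian of the environment.

For the trial vector $X=\Pi$ the form equals $-\mathrm{Re}\,\sigma(\Pi H(1-\Pi))\le2(2\ell+1)/d$, while $\sigma(\Pi)\ge\frac12$. The ground state energy of this superblock is therefore at most $1/\ell$.

Apply Lemma 2 to the $K$ superblocks so obtained, and let $\sigma$ now denote the product state in (11). The quadratic form of the joined system is $\sigma(Q(X))$. Its ground state is an operator $X$ with

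$$\sigma(X^\dagger X)=1,\qquad \sigma(Q(X))<m/\ell+m\delta-20\le m\delta-19 .$$

This gives (11). The lower bound on the kept eigenvalues gives $\|X\|^2\le\mathrm{Tr}\,X^\dagger X\le d^{3m}$. ∎

**step-5)** Now place $m$ blocks from left to right inside a single open chain $\Lambda$, with Hamiltonian $H_\Lambda$. Let the distances between successive centres be $N_1,\dots,N_{m-1}\ge2\ell+2$. In this geometry the operator (5) closes each stretch between two centres into a ring, and leaves an open chain at each end. By (2),

$$H_\Lambda+V\ge\sum_{j=1}^{m-1}b_{N_j}-4. \tag{12}$$

To prove (b), let $\omega$ be an extreme point of the set of translation invariant states of the infinite chain that minimize the energy per site. We use two standard properties of $\omega$ ([18], Theorems 6.2.58 and 4.3.17):

- $\omega(Z^\dagger[H,Z])\ge0$ for every local operator $Z$.
- $\omega$ is ergodic. In its GNS representation, the only vectors fixed by the translation $U$ are multiples of the cyclic vector $\Omega$.

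Choose an interval $\Lambda$ containing the extended blocks. Let $Z_i$ be Kraus operators on $\Lambda$ for the channel that resets $\Lambda$ to a ground state of $H_\Lambda$. Let $H_+$ be $H_\Lambda$ plus the two adjoining bonds. The first property gives

$$0\le\sum_i\omega\big((Z_iX)^\dagger[H,Z_iX]\big)=\omega(X^\dagger[H,X])+\omega\Big(X^\dagger\Big(\sum_iZ_i^\dagger H_+Z_i-H_+\Big)X\Big).$$

Here $\sum_iZ_i^\dagger H_+Z_i\le4$ by (2), and $H_+\ge H_\Lambda-4$. Combining this with (12),

$$\omega(Q(X))\ge\Big(\sum_jb_{N_j}-12\Big)\,\omega(X^\dagger X). \tag{13}$$

In particular, $\omega(Y(X))\ge0$ if every $b_{N_j}>\delta$.

Take all the $\sigma_i$ in Lemma 3 equal to the restriction of $\omega$, and fix the resulting $m$ and $X$. Suppose there are arbitrarily long intervals $I$ of integers $N\ge2\ell+2$ on which $b_N>\delta$. Write $Y(X)$ as a finite sum of products $O_1\otimes\dots\otimes O_m$, and average each $N_j$ independently over $I$. The expectation of one product becomes

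$$\langle\Omega|O_1U_IO_2U_I\cdots U_IO_m|\Omega\rangle,\qquad U_I=\frac1{|I|}\sum_{N\in I}U^N .$$

By the mean ergodic theorem, $U_I\to|\Omega\rangle\langle\Omega|$ strongly as $|I|\to\infty$, wherever $I$ lies. So the average of $\omega(Y(X))$ tends to the left side of (11), which is negative. Every term of the average is nonnegative by (13), a contradiction.

The lengths with $b_N\le\delta$ therefore have bounded gaps. By (10), so do those with $|b_N|\le\delta$. For large $n$ one of them lies in $[n/2,n]$, and the left side of (1) is at most $e+2\delta/n$. By (a) it is at least $e-O(n^{-3/2})$. Since $\delta$ is arbitrary, (b) is proved.

**step-6)** The ergodic theorem gives no rate. To prove (c), we replace $\omega$ by a state of a finite chain in which averaged observables have small fluctuations. Put

$$\kappa=\frac1{2KD^{3m_0}},\qquad L=\lceil D^{24m_0+2}/\kappa\rceil .$$

Take an open chain $\Lambda$ containing $KL$ extended blocks at spacing $(2\ell+2)a$. Divide them into $K$ consecutive groups of $L$. For an operator $O$ on the extended block, let $[O]_i$ be the average of its copies in group $i$. For a unit vector $\phi$, let $\sigma_i(\phi)$ be the average density matrix of the extended blocks in that group.

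Let $\psi$ minimize

$$\langle\phi|H_\Lambda|\phi\rangle-\kappa\sum_i\mathrm{Tr}\,\sigma_i(\phi)^2 .$$

Put $\sigma_i=\sigma_i(\psi)$ and $H'=H_\Lambda-2\kappa\sum_i[\sigma_i]_i$. Completing the square, the minimizing property reads

$$\langle\phi|H'|\phi\rangle-\langle\psi|H'|\psi\rangle\ge\kappa\sum_i\|\sigma_i(\phi)-\sigma_i\|_2^2. \tag{14}$$

So $\psi$ is a ground state of $H'$. Its energy $E'$ satisfies $E'\le0$, because $H'\le H_\Lambda$. Also $\|(H_\Lambda-E')\psi\|\le2\kappa K$.

Let $O$ be Hermitian with $\|O\|\le1$. Write $\langle\cdot\rangle$ for expectations in $\psi$, and put $Z=[O]_i-\sigma_i(O)$ and $v=\langle Z^2\rangle$. Insert the normalized vector $(1+tZ)\psi$ into (14). The mean of $[O]_i$ changes by $2tv+O(t^2)$, and $\|O\|_2^2\le D$. Comparing the terms of order $t^2$ gives

$$\frac{4\kappa v^2}{D}\le\frac12\big\langle[Z,[H',Z]]\big\rangle\le\frac{25\ell}{L}.$$

For the last inequality, at most $3L$ pairs of copies of $O$ contribute to the double commutator, each at most $(16\ell+32)/L^2$. Thus $v^2\le D^2/(\kappa L)$, and $\sqrt v\le D^{-6m_0}$.

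Apply Lemma 3 to $\sigma_1,\dots,\sigma_K$. Choose one block uniformly and independently from each of the groups $i_1,\dots,i_m$. Let $\bar\sigma$ be the joint state of their extended blocks, averaged over the choice. For Hermitian $O_j$ of norm at most one,

$$\bar\sigma(O_1\otimes\dots\otimes O_m)=\big\langle[O_1]_{i_1}\cdots[O_m]_{i_m}\big\rangle .$$

Replacing the factors by their means, starting from the right, changes this by at most $m\sqrt v$.

Expand $Y(X)$ in products of Hermitian matrices orthonormal in the Hilbert–Schmidt sense. The absolute values of the coefficients sum to at most $D^{2m}\|Y(X)\|$, and $\|Y(X)\|\le10\ell mD^{3m}$. Hence (11) implies

$$\bar\sigma(Y(X))<-6+10\ell m^2D^{5m-6m_0}\le-5. \tag{15}$$

Suppose that $b_N>\delta$ for every multiple $N$ of $(2\ell+2)a$ up to $(2\ell+2)aKL$. Since $i_1<\dots<i_m$, the chosen blocks lie in the order required for (12). For every choice,

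$$\langle Q(X)\rangle=\langle X^\dagger(H_\Lambda+V-E')X\rangle-\mathrm{Re}\,\langle X^\dagger X(H_\Lambda-E')\rangle\ge(m\delta-5)\langle X^\dagger X\rangle-1 .$$

Then $\bar\sigma(Y(X))\ge-1$, which contradicts (15). So one of these multiples has $b_N\le\delta$, and it has $b_N>-\delta$ by (10). Finally $\log((2\ell+2)KL)=O(\ell^{3/2})=O(\delta^{-3})$. This completes the proof of Theorem 1. ∎

**The rate of convergence.** The behaviour of solvable models might suggest that a ring of length about $1/\delta$ always suffices. We now prove Theorem 2, which excludes this. The chain will hold a binary counter of $S$ digits, with $S$ large. Each site has a classical track, conserved by the Hamiltonian, and two quantum tracks. Every violation of a local rule stated below costs energy 5.

*The classical track.* It holds a colour, 0 or 1, and three bits $x,y,r$. A maximal run of one colour is a *segment*. On colour 1 we require $y=x$. On colour 0 we require $r=1$ at the first site of the segment, $y=x\oplus r$ at every site, and that the next site of the segment has carry $xr$. The word $y$ of such a segment is then the word $x$ plus one, with overflow discarded.

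*The quantum tracks.* For track $t\in\{0,1\}$, a *cell* is a segment of colour $t$ together with the following segment. The *bit* of a site is $y$ in the first segment of the cell and $x$ in the second. Within a cell the track must have the form

$$\mathsf u\cdots\mathsf u\;\mathsf v\cdots\mathsf v\;\mathsf H\;\mathsf v'\cdots\mathsf v'\;\mathsf u'\cdots\mathsf u' .$$

Each run may be empty, and the head $\mathsf H$ is one of $\mathsf R_0,\mathsf R_1,\mathsf L$. This form is enforced by rules on adjacent letters and on the end letters of the cell. The *size* of the word is the number of letters other than $\mathsf u,\mathsf u'$. One more local rule allows size one only if the head is $\mathsf R_b$, it stands on the last site of the first segment, and $b$ is the bit of that site.

There are four moves inside a cell:

$$\mathsf R_b\mathsf v'\to\mathsf v\mathsf R_b,\qquad \mathsf R_b\mathsf u'\to\mathsf v\mathsf L,\qquad \mathsf v\mathsf L\to\mathsf L\mathsf v',\qquad \mathsf u\mathsf L\to\mathsf R_b\mathsf v' .$$

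In the second and fourth, $b$ must equal the bit of the site that the head enters. Each move and its inverse appear in the Hamiltonian with amplitude $-1$. They act only if all rules of that track involving the two sites hold before and after the move. Violations are therefore conserved.

*The energy of a cell.* Consider a cell of length $\lambda$ without violations. Every word has at most one successor and one predecessor. The first and third moves carry the head across the interval of letters $\mathsf v,\mathsf v'$, and the other two increase the size by one. So the words form paths, each containing at most $j$ words of size $j$. A path has at most $\lambda(\lambda+1)/2$ vertices.

A path of this maximal length must start from the word of size one. From there the head compares, in turn, the pairs of bits that are mirror images across the boundary between the two segments. For $\lambda=2S$, the maximum is thus attained exactly when both segments have length $S$ and their bits are mirror images. We call such a cell *perfect*.

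A path with $p$ vertices has lowest energy $-2\cos(\pi/(p+1))$. The hopping energy of the cell is therefore at least

$$f(\lambda)=-2\cos\theta(\lambda),\qquad\theta(\lambda)=\frac{2\pi}{\lambda^2+\lambda+2}.$$

For real $\lambda\ge1$ we have $0<\theta\le\pi/2$ and

$$\theta''=\frac{2\pi(6\lambda^2+6\lambda-2)}{(\lambda^2+\lambda+2)^3}.$$

Hence $f''\ge2\theta''\sin\theta\ge c\lambda^{-6}$.

On each quantum track, add the energy $\gamma=-f'(2S)$ per site and $\gamma'=-f(2S)-2S\gamma$ per cell boundary. For large $S$ both are positive and bounded, and $\gamma\ge cS^{-5}$. These terms subtract from $f$ its tangent at $2S$. The lowest energy of a cell is now as follows.

- A perfect cell has energy zero.
- A cell without violations and with $\lambda\ne2S$ has energy at least $cS^{-6}$, by convexity.
- An imperfect cell without violations and with $\lambda=2S$ also has energy at least $cS^{-6}$. Its paths are at least one vertex shorter than the maximum, which is of order $S^2$.
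- A cell with $p\ge1$ violations has at most $p+1$ heads, each with at most two moves. Its energy is at least $5p-2(p+1)\ge1$.

*The energy of a ring.* A ring of one colour has energy at least $\gamma$, since it has at least as many violations as heads. In any other ring, once the classical track is fixed, the cells are independent systems. The ring then has energy at least $cS^{-6}$, unless the classical rules hold and all cells are perfect.

In that last case, passing through two segments adds one to the counter and reverses its digits twice. The number of pairs of segments must then be a multiple of $2^S$. Conversely, every ring whose length is a multiple of $2S\cdot2^S$ has such a configuration. Hence $e=0$, and all shorter rings have energy at least $cS^{-6}$.

The alphabet, range and strength of this interaction are bounded independently of $S$. Grouping a fixed number of sites and dividing by a constant gives a nearest neighbour chain with $\|h\|\le1$. Taking $S=\lceil\log_2n\rceil$ proves Theorem 2. ∎

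## 3 Correlation Functions

Since Theorem 1(c) is uniform in the interaction, it also gives information about states. For a translation invariant state $\sigma$, let $\sigma^{(r)}$ be its density matrix on $r$ consecutive sites.

Given such a state $\omega$ of the infinite chain, one can close $N$ of its sites into a ring and average over translations. This reproduces $\omega^{(r)}$ up to $2(r-1)/N$ in trace norm. Symmetrized products of blocks, studied in [19], have a boundary term of the same kind. Mixing rings of different lengths makes the coefficient of $1/N$ as small as we wish.

**Theorem 3.** *Let $\omega$ be a translation invariant state of the infinite chain, and let $2\le r\le a$ and $0<\delta\le1$. There are translation invariant states $\sigma_N$ on rings with $a\le N\le a\exp(C_r\delta^{-3})$, and probabilities $w_N$, such that*

$$\Big\|\sum_Nw_N\,\sigma_N^{(r)}-\omega^{(r)}\Big\|_1\le\delta\sum_N\frac{w_N}N .$$

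*The constant $C_r$ depends only on $q$ and $r$.*

*Proof.* Let $\mathcal C$ be the convex hull of the matrices $N(\sigma^{(r)}-\omega^{(r)})$, where $N$ runs over the stated range and $\sigma$ over the translation invariant states of the $N$-site ring. This set is compact.

Let $O$ be Hermitian on $r$ sites, with $\|O\|\le1$. After grouping $r$ sites, the sum of its translates is a nearest neighbour Hamiltonian with bonds of norm at most $r$. Its ground state energy per original site is at most $\omega(O)$. Divide this Hamiltonian by $r$ and apply Theorem 1(c) with $\delta/r$. We obtain a ring in the stated range whose ground state, averaged over translations, satisfies $N(\sigma(O)-\omega(O))\le\delta$. Thus

$$\max_{\|O\|\le1}\;\min_{M\in\mathcal C}\mathrm{Tr}\,OM\le\delta .$$

By the minimax theorem, some element $\sum_Np_NN(\sigma_N^{(r)}-\omega^{(r)})$ of $\mathcal C$ has trace norm at most $\delta$. Divide by $\sum_Np_NN$, and take $w_N$ proportional to $p_NN$. ∎

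The same mixture serves for all observables on $r$ sites. For a ground state of an **xxz** chain of any spin, these include the energy, the spin-spin correlations at distances below $r$, and the squared staggered magnetization of an $r$-site block.

## 4 Conclusions

Superblocks allow rings to be cut out of a quantum ground state at an arbitrarily small cost in energy. As a result, the boundary error of order $1/n$ can be removed for every translation invariant chain by diagonalizing periodic blocks of several lengths and keeping the lowest energy per site. This estimate is not variational, but by Theorem 1(a) it falls below the exact value by at most $O(n^{-3/2})$. The bounds are collected in table-1.

For the solvable spin $\frac12$ **xxz** chain, the Bethe ansatz gives more precise information. Our result also covers higher spins, external fields and frustrating couplings. The constants in the proof are large and are not meant for numerical use.

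In the worst case, the length needed for an excess energy $\delta$ lies between $\exp(c\delta^{-1/6})$ and $\exp(C\delta^{-3})$. We have not determined the exact power of $\delta$. The chains of Theorem 2 depend on $n$, so the slowest decay in (1) for a single fixed chain also remains open.

## Tables

Table-1. Error of the energy per site obtained from blocks of at most $n$ sites, with no assumption on the gap or symmetry.

| Estimate | Error | Source |
|---|---|---|
| Open or periodic block of length $n$ | $O(1/n)$ | Standard bounds |
| Best ring with $n/2\le N\le n$, any fixed chain | Between $-O(n^{-3/2})$ and $o(1/n)$ | Theorem 1 |
| Best ring with $N\le n$, worst chain with $q=q_0$ | At least $c/(n\log^6n)$ | Theorem 2 |
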